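\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mL}{{\mathbb L}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Poincar\'e polynomials of embeddings]
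{Factoring the Poincar\'e polynomials of embeddings of arbitrary
homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brion and Peyre factored the virtual Poincar\'e polynomial of a complex
homogeneous space $G/H$. They showed that its main factor divides the
polynomial of every regular embedding, provided that $H$ is connected.
We prove a positivity theorem which contains both factorizations. It
applies to every closed subgroup $H$, and to every smooth embedding whose
boundary is a union of smooth divisors. In the projective case we lift it
to an isomorphism of Chow motives, and for connected $H$ we interpret the
quotient topologically. For arbitrary $H$ we also determine the greatest
common divisor of the polynomials of all these embeddings, and we show
that the quotient by this optimal divisor can have negative coefficients.
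\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

The mixed Hodge structure on the cohomology with compact supports of a
complex algebraic variety $Y$ defines a polynomial
$$
E_Y(s,t)=\sum_{j,p,p'}(-1)^j\,h^{p,p'}(H^j_c(Y))\;s^pt^{p'}.
$$
It is additive for stratifications, and multiplicative for fibrations
that are locally trivial in the Zariski topology. Its specialization
$P_Y(t)=E_Y(-t,-t)$ is the {\sl virtual Poincar\'e polynomial}, which is
the ordinary one when $Y$ is smooth and complete.

\smallskip

Let $G$ be a complex connected linear algebraic group and $H$ a closed
subgroup. Write $r_H$ for the rank of $H$, and $u_H$ for the dimension of
its maximal unipotent subgroups. Brion and Peyre proved
(\cite{BP1} Theorem 1) that
$$
P_{G/H}(t)=t^{2(u_G-u_H)}\,(t^2-1)^{r_G-r_H}\,Q_{G/H}(t^2),
$$
where the polynomial $Q_{G/H}$ has non-negative integer coefficients.
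They also proved (\cite{BP1} Theorem 2) that, for connected $H$, the
polynomial $Q_{G/H}(t^2)$ divides $P_X(t)$ whenever $X$ is a regular
embedding of $G/H$ in the sense of \cite{BDP}, and that the quotient has
non-negative coefficients if $X$ is complete. This second result is
confined to varieties with finitely many orbits; for $G$ reductive and
$X$ complete, it requires $G/H$ to be spherical. An example in
\cite{BP1} shows that it can fail when $H$ is disconnected. That paper
asks for a motivic result behind the first factorization, and for a
topological interpretation of the quotient in the second.

The first factorization was extended to homogeneous varieties over
finite fields in \cite{BP2}. Batyrev and Moreau \cite{BM} proved the
analogue of the divisibility statement for the satellites of a spherical
subgroup $H$, when $H$ is connected or $G/H$ has rank one. Here we drop
all assumptions on $G/H$.

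\smallskip

We need some notation. Cohomology and Chow groups have rational
coefficients. For a linear algebraic group $K$, let $T_K$ be a maximal
torus, $\ft_K$ its Lie algebra, and $W_K$ the finite group of
automorphisms of $\ft_K$ induced by the normalizer of $T_K$ in $K$. Let
$R(K)$ be the graded ring of $W_K$-invariant polynomials on $\ft_K$ with
rational coefficients. This is $H^*(BK)$ with degrees halved; its Hilbert
series is denoted by $F_K(q)$.

For a sequence $e=(e_1,\ldots,e_m)$ of positive integers, put
$$
\Pi_e(q)=\prod_{j=1}^m(1+q+\cdots+q^{e_j-1}).
$$
We write $\Pi_G$ when $e$ is the sequence of degrees of the basic
invariants of $W_G$. Thus $\Pi_G(t^2)$ is the Poincar\'e polynomial of
the flag variety $\cF(G)$, and $F_G(q)^{-1}=(1-q)^{r_G}\Pi_G(q)$.

We call $e$ a {\sl system of degrees for $H$} if $R(H)$ is finite over a
subalgebra generated by elements $y_j\in R(H)_{e_j}$, $1\le j\le m$. The
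degrees of $W_G$ always form such a system. So do the degrees of $W_H$,
when it is a reflection group. In particular this holds when $H$ is
connected, and then $\Pi_G/\Pi_e=\Pi_G/\Pi_H=Q_{G/H}$ by \cite{BP1}
Theorem 1(c).

Finally, we say that a $G$-variety $X$ with dense open orbit $G/H$ is a
{\sl neat embedding} if $X$ is smooth and the complement of $G/H$ is a
union of smooth irreducible divisors. These divisors need not be
transversal, and there may be infinitely many orbits. Regular embeddings
are neat, and so is $G/H$ itself. By equivariant resolution of
singularities, {\sl every} homogeneous space has projective neat
embeddings.

\begin{theorem}\label{1}
Let $X$ be a neat embedding of $G/H$, and $e$ a system of degrees for
$H$. Let $Y$ be a smooth irreducible $G$-variety which admits an
equivariant morphism to $X$, and a proper equivariant morphism to some
homogeneous space $G/K$. Then
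$$
\Pi_e(t^2)\,P_Y(t)=
t^{2(u_G-u_K)}\,(t^2-1)^{r_G-r_K}\,\Pi_G(t^2)\,R_Y(t)
$$
for a polynomial $R_Y$ with non-negative integer coefficients.

In particular, if $H$ is connected and $X$ is any complete neat
embedding, then $P_X(t)=Q_{G/H}(t^2)R_X(t)$, where $R_X$ has
non-negative integer coefficients.
\end{theorem}

Taking $Y=X=G/H$ and the degrees of $W_G$ for $e$, one recovers the first
factorization of \cite{BP1}. For $X$ regular and $H$ connected, one
recovers the second by taking for $Y$ an orbit, or $X$ itself. In our
setting $Y$ may have odd cohomology, so that $R_Y$ need not be even.

Some condition on the boundary is needed. The polynomial $Q_{G/H}(q)$ is
divisible by $1+q$ for the open orbit of ${\rm SL}(2)$ in
$\mP(\mC^2\oplus\mC)=\mP^2$, and for that of
${\rm PGL}(3)\times{\rm PGL}(3)$ in the space $\mP^8$ of $3\times3$
matrices. In neither case is $P_X(t)$ divisible by $1+t^2$. The first
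boundary has an isolated point, and the second is a singular divisor.

\medskip

Our second result gives $R_Y$ a motivic and a topological meaning. Let
$h(V)$ be the Chow motive, with rational coefficients, of a smooth
projective variety $V$. Let $Y_G=EG\times^GY$ be the Borel construction.

\begin{theorem}\label{2}
Let $X$ and $e$ be as above. Let $Y$ be a smooth irreducible projective
$G$-variety with an equivariant morphism to $X$, and define $R_Y$ by
taking $K=G$.

\noindent
(a) There is an effective Chow motive $N$, with Poincar\'e polynomial
$R_Y$, such that
$$
h(Y\times\mP^{e_1-1}\times\cdots\times\mP^{e_m-1})
\cong N\otimes h(\cF(G)).
$$
For $H$ connected and $e$ the degrees of $W_H$, this reads
$h(Y\times\cF(H))\cong N\otimes h(\cF(G))$.

\noindent
(b) Assume that $H$ is connected and that $e$ consists of the degrees of
$W_H$. Let $S$ be a torus of dimension $r_G-r_H$. Then there is a map
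from $Y_G$ to the rationalization of $B(H\times S)$, whose homotopy fiber
has Poincar\'e polynomial $R_Y$.
\end{theorem}

So $P_Y$ and $R_Y$ are the Poincar\'e polynomials of the fibers of two
fibrations with the same total space $Y_G$, one over $BG$ and the other
over $B(H\times S)$ made rational. In general our second fiber is only a
rational homotopy type, and we do not claim that $h(\cF(H))$ can be
cancelled in (a).

In the example singled out in \cite{BP1}, one can use actual manifolds.
There $X=\mP^{2m+1}$, the group $G$ is the adjoint form of
${\rm SO}(2m+2)$, $H={\rm SO}(2m+1)$ and $R_X(t)=1+t^{2m+2}$. The double
cover of $X$ branched along the invariant quadric has the same rational
cohomology as $X$, and it is the Grassmannian of oriented planes in
${\mathbb R}^{2m+3}$. The flag manifold of ${\rm SO}(2m+3)$ fibers over
this Grassmannian with fiber $\cF(H)$. It also fibers over the sphere
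$S^{2m+2}$ with fiber $\cF(G)$. This accounts for the identity
$P_X\,P_{\cF(H)}=(1+t^{2m+2})\,P_{\cF(G)}$.

\medskip

For disconnected $H$ the fraction $\Pi_G/\Pi_e$ need not be a polynomial,
and one would like to know the best possible divisor. For $d\geq2$, put
$\zeta_d=e^{2\pi i/d}$, let $\Phi_d$ be its minimal polynomial, and set
$$
a_K(d)=\max_{w\in W_K}\dim\ker(w-\zeta_d),\qquad
Q^\flat_{G/H}(q)=\prod_{d\geq2}\Phi_d(q)^{a_G(d)-a_H(d)}.
$$
The exponents are non-negative by Lemma \ref{eigen}. If $W_K$ is a
reflection group, then $a_K(d)$ is the number of its degrees that are
divisible by $d$ (\cite{S} Theorem 3.4). Hence $Q^\flat_{G/H}=Q_{G/H}$
when $H$ is connected.

\begin{theorem}\label{3}
Let $H$ be any closed subgroup of $G$, and $X$ a neat embedding of $G/H$.

\noindent
(a) The polynomial $Q^\flat_{G/H}(st)$ divides $E_Y(s,t)$ for every
$G$-variety $Y$ with an equivariant morphism to $X$.

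\noindent
(b) If $X$ is complete, then $Q^\flat_{G/H}(t^2)$ is the greatest common
divisor of the virtual Poincar\'e polynomials of the orbits in $X$.
Consequently, it is also the greatest common divisor of the virtual
Poincar\'e polynomials of all neat embeddings of $G/H$.

\noindent
(c) There exist a spherical subgroup $H$ with two components in a
semi-simple group $G$, and a projective neat embedding $X$ of $G/H$, such
that $P_X(t)/Q^\flat_{G/H}(t^2)$ has a negative coefficient.
\end{theorem}

Thus the optimal divisor is known for every $H$, but positivity cannot be
asserted for it in general. This is why Theorem \ref{1} is stated with a
system of degrees.

\smallskip

The three theorems are proved in Sections 1, 2 and 3. Two ideas come from
\cite{BP1}: the use of Cohen--Macaulay modules in equivariant cohomology,
and the squaring of a class supported on the boundary. We apply the
latter to algebraic cycles on the boundary divisors, which avoids any
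induction on orbits. The main point of Theorem \ref{3} is (b), where one
must rule out cancellations in Molien's formula. For this we use
Springer's theory of eigenspaces \cite{S}.

\section{Proof of Theorem 1}

For a $G$-variety $Y$, the equivariant cohomology $H^*_G(Y)=H^*(Y_G)$ is
a finitely generated $R(G)$-module. It carries a mixed Hodge structure,
which can be computed on algebraic approximations of $Y_G$ (see
\cite{D}). If $Y$ is smooth, we also have the equivariant Chow ring
$\CH^*_G(Y)$ of \cite{EG}. The cycle map
$\CH^*_G(G/H)\to H^*_G(G/H)=R(H)$ is bijective. For connected $H$ this is
\cite{EG} Proposition 6, applied to a Levi subgroup; the general case
follows by taking invariants under $H/H^0$.

Let $X$ be a neat embedding, with boundary divisors $D_1,\ldots,D_n$.
They are $G$-stable, since $G$ is connected. Let $\cA$ be the image of
$\CH^*_G(X)$ in $H^*_G(X)$, graded by codimension, and let
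$z_i\in\cA_1$ be the class of $D_i$. As a submodule of $H^*_G(X)$, the
algebra $\cA$ is finite over $R(G)$.

\begin{lemma}\label{ring}
The restriction map $\rho:\cA\to R(H)$ is surjective, and its kernel is
the radical of the ideal $(z_1,\ldots,z_n)$ of $\cA$.
\end{lemma}

\begin{proof}
Let $\iota_i:D_i\to X$ be the inclusion. The exact sequence
$$
\bigoplus_i\CH^{*-1}_G(D_i)\to\CH^*_G(X)\to\CH^*_G(G/H)\to0
$$
shows that $\rho$ is onto, and that its kernel is spanned by the classes
$\iota_{i*}\beta$ with $\beta\in\CH^*_G(D_i)$. Since $D_i$ is smooth, the
projection and self-intersection formulas give
$$
(\iota_{i*}\beta)^2=\iota_{i*}(\beta\cdot\iota_i^*\iota_{i*}\beta)
=z_i\cdot\iota_{i*}(\beta^2).
$$
So the kernel lies in the radical. The converse holds because
$\rho(z_i)=0$ and $R(H)$ is a domain.
\end{proof}

Lift the elements $y_j\in R(H)_{e_j}$ to homogeneous elements of $\cA$,
still denoted by $y_j$. By Lemma \ref{ring}, the algebra
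$\cA/(y_1,\ldots,y_m,z_1,\ldots,z_n)$ is finite dimensional. Hence
{\sl $\cA$ is a finite module over the polynomial ring}
$$
B=\mQ[y_1,\ldots,y_m,z_1,\ldots,z_n],\qquad \deg y_j=e_j,\quad\deg z_i=1.
$$

In the next lemma, modules may be graded by $\frac12\mZ$, to allow for
odd cohomology. We denote by $F_M(q)$ the Hilbert series of $M$.

\begin{lemma}\label{positive}
Let $M$ be a finitely generated graded Cohen--Macaulay $B$-module of
dimension $r$. Give the indeterminates $x_1,\ldots,x_m$ degree $1$, and
let $\theta_1,\ldots,\theta_r$ be general linear combinations of the
$x_j$ and $z_i$. Then
$$
M[x_1,\ldots,x_m]/(x_1^{e_1}-y_1,\ldots,x_m^{e_m}-y_m,
\theta_1,\ldots,\theta_r)
$$
is finite dimensional, with Hilbert series $(1-q)^r\,\Pi_e(q)\,F_M(q)$.
\end{lemma}

\begin{proof}
Let $M'$ be the quotient of $M[x]$ by the $x_j^{e_j}-y_j$. As a
$B$-module it is a direct sum of shifts of $M$, with Hilbert series
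$\Pi_eF_M$. So it is Cohen--Macaulay of dimension $r$ over $B$, and
hence over the finite extension $\mQ[x,z]$ of $B$. This last ring is
generated in degree $1$. Therefore $r$ general linear forms are a system
of parameters for $M'$, and thus a regular sequence.
\end{proof}

We also need the following identity (compare \cite{DL} and \cite{BP1}).

\begin{lemma}\label{series}
For every smooth irreducible $G$-variety $Y$, we have
$$
\sum_{j,p,p'}(-1)^j\,h^{p,p'}(H^j_G(Y))\;s^pt^{p'}
=F_G(st)\,(st)^{\dim Y}\,E_Y(s^{-1},t^{-1}).
$$
\end{lemma}

\begin{proof}
Let $T=T_G$. Since $H^*_T(Y)\cong H^*_G(Y)\otimes H^*(\cF(G))$ as mixed
Hodge structures, and $F_T=F_G\Pi_G$, we may assume that $G=T$.
Approximate $Y_T$ by $Y\times^T(\mC^{k+1}-\{0\})^{r_G}$. This smooth
variety is a Zariski locally trivial fibration over $(\mP^k)^{r_G}$ with
fiber $Y$. By Poincar\'e duality, the sum in question for its cohomology
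equals
$$
(1+st+\cdots+(st)^k)^{r_G}\,(st)^{\dim Y}\,E_Y(s^{-1},t^{-1}).
$$
Only the degrees $j\leq p+p'$ contribute to the coefficient of
$s^pt^{p'}$, so we may let $k$ tend to infinity.
\end{proof}

We now prove Theorem \ref{1}. Write $Y=G\times^KY_0$, where the fiber
$Y_0$ is smooth and complete. Put $M=H^*_G(Y)$ and
$M_0=H^*_{K^0}(Y_0)$. Then $M=H^*_K(Y_0)$ is the space of invariants of
$K/K^0$ in $M_0$, and so it is a direct summand of the $R(K)$-module
$M_0$. The Leray spectral sequence of $(Y_0)_{K^0}\to BK^0$ degenerates,
for reasons of weight. Thus $M_0$ is pure, and free over $R(K^0)$, with
Poincar\'e series $P_{Y_0}(t)F_{K^0}(t^2)$.

It follows that $M$ is pure, and that it is Cohen--Macaulay of dimension
$r_K$ over $R(G)$. The morphism $Y\to X$ makes $M$ an $\cA$-module. As
$\cA$ is finite over both $R(G)$ and $B$, the $B$-module $M$ is
Cohen--Macaulay of dimension $r_K$ too. By Lemma \ref{positive},
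$$
f(t)=(1-t^2)^{r_K}\,\Pi_e(t^2)\,F_M(t^2)
$$
is a polynomial with non-negative integer coefficients. By purity and
Lemma \ref{series},
\begin{equation}\label{hilb}
F_M(t^2)=F_G(t^2)\;t^{2\dim Y}\,P_Y(t^{-1}).
\end{equation}
Replace $t$ by $t^{-1}$, and recall that $\Pi_e$ and $\Pi_G$ are
palindromic. We find that the rational function $R_Y(t)$ defined by the
identity of Theorem \ref{1} is the product of $f(t^{-1})$ by a power of
$t$. So it is a Laurent polynomial with non-negative integer
coefficients.

It remains to check that $\ord_0P_Y\geq2(u_G-u_K)$. Both $M$ and its
complement in $M_0$ are free over a Noether normalization of $R(K)$.
Hence the degree of the rational function $F_M$ is at most that of
$F_{M_0}$. For a connected group such as $G$ or $K^0$, the sum of the
degrees of the Weyl group is the dimension of the group minus that of a
maximal unipotent subgroup. So (\ref{hilb}) gives
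$$
-2(\dim G-u_G)+2\dim Y-\ord_0P_Y\;\leq\;2\dim Y_0-2(\dim K-u_K).
$$
Since $\dim Y=\dim G-\dim K+\dim Y_0$, this is the required inequality.
\qed

\section{Proof of Theorem 2}

Put $T=T_G$ and $r=r_G$, and let $\mL$ be the Lefschetz motive. By a
{\sl presheaf} we mean a $\mQ$-linear functor from smooth projective
varieties $V$ and correspondences to graded vector spaces, which respects
degrees. Presheaves form an abelian category. A Chow motive $N$
{\sl represents} the presheaf $V\mapsto\CH^*(N\otimes h(V))$. By Yoneda's
lemma (Manin's identity principle \cite{M}), this embeds Chow motives as
a full subcategory, which consists of projective objects and is closed
under direct summands.

We let $G$ act trivially on $V$. Then $V\mapsto\CH^*_G(Y\times V)$ is a
presheaf of $\CH^*_G(Y)$-modules, and likewise for $T$.

Let $Z_1,\ldots,Z_k$ be the components of $Y^T$, and $Z_l^+$ their
Bia\l ynicki-Birula cells for a general one-parameter subgroup of $T$.
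Each $Z_l^+$ is smooth, $T$-stable, and fibered in affine spaces over
$Z_l$; let $c_l$ be its codimension. We may number the cells so that each
$Y_l=Z_1^+\cup\cdots\cup Z_l^+$ is closed (see \cite{Br}). The next lemma
is standard (compare \cite{B} \S 3); we recall the argument in order to
keep track of $V$.

\begin{lemma}\label{cells}
The presheaf of $\CH^*_T(Y)$-modules $V\mapsto\CH^*_T(Y\times V)$ has a
filtration with subquotients
$$
\CH^{*-c_l}(Z_l\times V)\otimes R(T)\qquad(1\leq l\leq k),
$$
on which $\CH^*_T(Y)$ acts by restriction to
$\CH^*_T(Z_l)=\CH^*(Z_l)\otimes R(T)$.
\end{lemma}

\begin{proof}
Let $\Fil_l(V)$ consist of the classes that restrict to zero on
$Z_{l'}\times V$ for all $l'>l$. This is a subpresheaf of modules, and it
contains the classes supported on $Y_l\times V$. Let
$\varepsilon_l\in\CH^{c_l}_T(Z_l)$ be the Euler class of the normal
bundle of $Z_l^+$. Its component in $R(T)$ is a product of non-zero
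characters, so it is not a zero divisor on $\CH^*_T(Z_l\times V)$.

Let $\alpha$ be a class supported on $Y_l\times V$. On the complement of
$Y_{l-1}\times V$, it is the direct image of some
$\beta\in\CH^*_T(Z_l^+\times V)\cong\CH^*_T(Z_l\times V)$, and every
$\beta$ occurs. The restriction of $\alpha$ to $Z_l\times V$ is
$\varepsilon_l\beta$. If this is zero, then $\beta=0$, and $\alpha$ is
supported on $Y_{l-1}\times V$. By descending induction, $\Fil_l(V)$ is
the space of classes supported on $Y_l\times V$, and $\Fil_0(V)=0$.
Moreover, restriction to $Z_l\times V$ followed by division by
$\varepsilon_l$ identifies $\Fil_l/\Fil_{l-1}$ with the stated presheaf.
\end{proof}

Lift the $y_j$ and $z_i$ to $\CH^*_G(X)$ and pull them back to $Y$,
keeping the same names. Restriction to a point of $Z_l$ sends them to
elements $y_j^{(l)}$, $z_i^{(l)}$ of $R(T)$. This restriction factors
through a homomorphism $\cA\to R(T)$ of $R(G)$-algebras. Therefore $R(T)$
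is finite over the subalgebra generated by these elements. So the $x_j$
and the $z_i^{(l)}$ have no common zero, other than the origin, on the
$r$-dimensional cone
$$
\{(v,x)\in\ft_G\times\mC^m~\vert~x_j^{e_j}=y_j^{(l)}(v)
\text{ for all }j\}.
$$
The same then holds for $r$ general linear combinations
$\theta_1,\ldots,\theta_r$ of the $x_j$ and $z_i$, simultaneously for all
$l$. In other words, the sequence
$$
\xi=(x_1^{e_1}-y_1,\ldots,x_m^{e_m}-y_m,\theta_1,\ldots,\theta_r)
$$
restricts, for every $l$, to a homogeneous system of parameters
$\xi^{(l)}$ of the polynomial ring $R(T)[x]$. Define presheaves
$$
\cN_G(V)=\CH^*_G(Y\times V)[x]/(\xi),\qquad
\cN_T(V)=\CH^*_T(Y\times V)[x]/(\xi).
$$

\begin{lemma}\label{represent}
The presheaf $\cN_T$ is represented by $h(Y)\otimes\Pi_e(\mL)$.
\end{lemma}

\begin{proof}
Choose a graded complement $\Lambda_l$ to the ideal $(\xi^{(l)})$ in
$R(T)[x]$. As $\xi^{(l)}$ is a regular sequence, $\Lambda_l$ has Hilbert
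series $\Pi_e$. Filter $\CH^*(Z_l\times V)\otimes R(T)[x]$ by the
codimension in the first factor. This filtration is finite, its
subquotients are free $R(T)[x]$-modules, and $\xi$ acts on them through
$\xi^{(l)}$. Hence the Koszul homology of $\xi$ on
$\CH^*(Z_l\times V)\otimes R(T)[x]$ vanishes in positive degrees, and the
natural map
$$
\CH^*(Z_l\times V)\otimes\Lambda_l\longrightarrow
\big(\CH^*(Z_l\times V)\otimes R(T)[x]\big)/(\xi)
$$
is bijective.

Together with Lemma \ref{cells}, this gives a filtration of $\cN_T$ whose
subquotients are represented by the motives
$h(Z_l)\otimes\mL^{c_l}\otimes\Pi_e(\mL)$. They are projective, so the
filtration splits. Finally,
$h(Y)\cong\bigoplus_lh(Z_l)\otimes\mL^{c_l}$ by \cite{Br}. (This also
follows from the above argument, with $\xi$ replaced by a basis of
$R(T)_1$ and no variables $x_j$.)
\end{proof}

Let $\cH$ be a graded complement to the ideal $R(G)_+R(T)$ in $R(T)$; its
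Hilbert series is $\Pi_G$. By \cite{B} Theorem 6.7, applied to a Levi
subgroup of $G$, multiplication is an isomorphism
$$
\CH^*_G(Y\times V)\otimes\cH\longrightarrow\CH^*_T(Y\times V).
$$
It is $\CH^*_G(Y)$-linear and functorial in $V$. Therefore
$\cN_T\cong\cN_G\otimes\cH$. In particular $\cN_G$ is a direct summand of
$\cN_T$, and so it is represented by a direct summand $N$ of the
effective motive $h(Y)\otimes\Pi_e(\mL)$. We obtain
$$
h(Y)\otimes\Pi_e(\mL)\cong N\otimes\Pi_G(\mL).
$$
Now $\Pi_e(\mL)$ and $\Pi_G(\mL)$ are the motives of
$\prod_j\mP^{e_j-1}$ and of $\cF(G)$. Taking cohomology shows that $N$
has Poincar\'e polynomial $R_Y$. This proves (a).

\smallskip

In (b) we have $m=r_H\leq r$. Apply Lemma \ref{positive} to the module
$M=H^*_G(Y)$, for which $F_M(t^2)=P_Y(t)F_G(t^2)$. Since the $\theta_i$
are general, an invertible linear substitution brings them to the form
$$
x_1-\ell_1,\;\ldots,\;x_m-\ell_m,\;\ell_{m+1},\;\ldots,\;\ell_r,
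$$
where the $\ell_i$ are linear combinations of $z_1,\ldots,z_n$. So the
quotient of $M$ by the $r$ classes
$$
\ell_1^{e_1}-y_1,\;\ldots,\;\ell_m^{e_m}-y_m,\;\ell_{m+1},\;\ldots,\;\ell_r
$$
is finite dimensional, with Poincar\'e polynomial $R_Y$. As $M$ is
Cohen--Macaulay of dimension $r$, it is free over the polynomial ring on
these classes. They define a map
$$
Y_G\longrightarrow\prod_{j=1}^mK(\mQ,2e_j)\times K(\mQ,2)^{r-m},
$$
whose target is the rationalization of $B(H\times S)$. By freeness, the
Eilenberg--Moore spectral sequence identifies the cohomology of the
homotopy fiber with the above quotient of $M$. This proves (b).
\qed

\section{Proof of Theorem 3}

Fix $d\geq2$ and put $\zeta=\zeta_d$. For a graded algebra $A$, let
$I_d(A)$ be the ideal generated by the homogeneous elements whose degree
is not divisible by $d$. We begin with two elementary facts.

\begin{lemma}\label{eigen}
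Let $K$ be a linear algebraic group.

\noindent
(i) If $h\in K$ normalizes a torus $S\subseteq K$, and acts by $\zeta$ on
a subspace $V$ of its Lie algebra, then $\dim V\leq a_K(d)$.

\noindent
(ii) The ring $R(K)/I_d(R(K))$ has dimension $a_K(d)$.
\end{lemma}

\begin{proof}
(i) We may assume that $S\subseteq T_K$. Both $T_K$ and $hT_Kh^{-1}$ are
maximal tori of $Z_K(S)^0$. So, after multiplying $h$ by an element of
that group, we may assume that $h$ normalizes $T_K$.

(ii) A vector $v\in\ft_K$ is a zero of $I_d(R(K))$ if and only if all
invariants take the same value at $v$ and at $\zeta v$. This means that
$v\in\bigcup_w\ker(w-\zeta)$.
\end{proof}

\begin{lemma}\label{pole}
Let $A$ be a finitely generated, positively graded algebra over a field,
and $M$ a finitely generated graded $A$-module. Then $F_M$ has a pole of
order at most $\dim A/I_d(A)$ at $\zeta$.
\end{lemma}

\begin{proof}
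We use induction on $\dim M$. By filtering $M$, we may assume that
$M=A/\fp$ for a homogeneous prime ideal $\fp$. If $\fp$ contains
$I_d(A)$, the order of the pole is at most
$\dim A/\fp\leq\dim A/I_d(A)$. Otherwise, choose a homogeneous element
$f\notin\fp$ whose degree $c$ is not divisible by $d$. Then
$F_M=F_{M/fM}/(1-q^c)$ and $\zeta^c\neq1$, so the induction hypothesis
applies.
\end{proof}

We can now prove (a). By additivity, we may assume that $Y$ is smooth and
irreducible. The $z_i$ lie in $I_d(\cA)$, so Lemmas \ref{ring} and
\ref{eigen} give $\dim\cA/I_d(\cA)=a_H(d)$.

Let $M=\bigoplus M^{j,p,p'}$ be the associated graded space of
$H^*_G(Y)\otimes\mC$ for the weight and Hodge filtrations. This is a
finitely generated module over $\cA\otimes\mC$, and $\cA_c$ acts on it
with tridegree $(2c,c,c)$. So it splits into finitely many submodules,
according to the values of $j-2p$ and $p'-p$. We grade each of them by
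$p$. Then Lemma \ref{series} reads
$$
(st)^{\dim Y}E_Y(s^{-1},t^{-1})=\sum_{k\in\mZ}t^k\,f_k(st)/F_G(st),
$$
where each $f_k$ is a finite signed sum of Hilbert series of such
submodules. Each $f_k/F_G$ is thus a Laurent polynomial. It vanishes at
$\zeta$ to order at least $a_G(d)-a_H(d)$, by Lemma \ref{pole} and since
$F_G$ has a pole of order exactly $a_G(d)$. The polynomials $\Phi_d$ for
$d\geq2$ are monic, palindromic and pairwise coprime, so (a) follows.

\medskip

For (b), we must find an orbit $G/K$ such that $F_K$ has a pole of the
largest possible order at $\zeta$. This is not automatic, as the leading
terms in Molien's formula
$$
F_K(q)=\frac1{\vert W_K\vert}\sum_{w\in W_K}
\frac1{\det_{\ft_K}(1-qw)}
$$
may cancel. We say that $F_K$ is {\sl sharp} if $\Phi_d^{a_K(d)}F_K$ does
not vanish at $\zeta$.

A {\sl $\zeta$-pair} of $K$ will mean a pair $(V,h)$, where $V$ is a
subspace of dimension $a_K(d)$ in the Lie algebra of a torus of $K$, and
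$h\in K$ is a semi-simple element such that $\Ad(h)$ acts on $V$ by
$\zeta$.

We shall use two known results.

\smallskip

\noindent
(A) Let $W$ be a finite reflection group. Among the subspaces
$\ker(w-\zeta)$, $w\in W$, those which are maximal for inclusion form a
single $W$-orbit (\cite{S} Theorem 3.4).

\smallskip

\noindent
(B) Let $\sigma$ be a semi-simple automorphism of a connected reductive
group $C$. Then the centralizer in $C$ of a maximal torus of
$(C^\sigma)^0$ is a maximal torus of $C$ (\cite{DM} Th\'eor\`eme 1.8).

\begin{lemma}\label{sharp}
Let $K$ be a reductive subgroup of a connected reductive group $L$.
Assume that, for every $\zeta$-pair $(V,h)$ of $K$, the common
centralizer $\fl^{V,h}$ of $V$ and $h$ in $\fl$ is contained in $\fk$.
Then $F_K$ is sharp.
\end{lemma}

\begin{proof}
Put $a=a_K(d)$. Let $(V,h)$ be a $\zeta$-pair, and let $C=Z_L(V)$. This
is a connected reductive group, normalized by $h$. We first claim that
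\begin{equation}\label{derived}
[\fc,\fc]\subseteq\fk.
\end{equation}
Let $T_0$ be a maximal torus of $(C^h)^0$; it lies in $K$ by assumption.
For every $\tau\in T_0$, the pair $(V,h\tau)$ is again a $\zeta$-pair, so
that $\fc^{h\tau}\subseteq\fk$. A weight space of $T_0$ in $\fc$ with
non-zero weight is a sum of eigenspaces of $h$, and each of these is
fixed by $h\tau$ for a suitable $\tau$. So all such weight spaces lie in
$\fk$. By (B), their sum is the sum of all root spaces of $\fc$ for the
maximal torus $Z_C(T_0)$. This proves (\ref{derived}).

Choose a maximal torus $T\supseteq T_K$ of $L$; then $\ft\cap\fk=\ft_K$.
Put $\fa=\ft/\ft_K$. Let $\cV$ be the set of those eigenspaces
$\ker(w-\zeta)\subseteq\ft_K$, $w\in W_K$, that have dimension $a$. Fix
$V=\ker(w-\zeta)$ in $\cV$, and lift $w$ to $h\in N_K(T_K)$. As $K$ is
reductive, $N_K(T_K)$ is a finite extension of a torus. So $h$ is
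semi-simple, and $(V,h)$ is a $\zeta$-pair.

By (\ref{derived}), the coroots of $(C,T)$ lie in $\ft_K$. Hence no root
of $L$ vanishes on $\ft_K$, that is, $Z_L(T_K)=T$. We may therefore
regard $W_K$ as a subgroup of $W_L$ which preserves $\ft_K$. It contains
$W_C$, the pointwise stabilizer of $V$ in $W_L$, and $W_C$ acts trivially
on $\fa$. The elements of $W_K$ whose $\zeta$-eigenspace in $\ft_K$ is
$V$ form the coset $wW_C$.

Let $b$ be the multiplicity of the eigenvalue $\zeta$ of $w$ on $\fa$,
and let $\widetilde V$ be the $\zeta$-eigenspace of $w$ in $\ft$. Every
element of $wW_C$ has a $\zeta$-eigenspace of dimension $a+b$ in $\ft$.
Every element of $W_L$ that acts by $\zeta$ on $\widetilde V$ lies in
$wW_C$, because $\widetilde V\supseteq V$. Thus $\widetilde V$ is a
maximal eigenspace for $W_L$, and (A) gives $b=a_L(d)-a$. Moreover, $w$
preserves the decomposition $\ft=\fz(\fc)\oplus(\ft\cap[\fc,\fc])$. The
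second summand lies in $\ft_K$ and meets $V$ trivially, so that
$\widetilde V\subseteq\fz(\fc)$. Hence $wW_C$ is exactly the set of
elements of $W_L$ that act by $\zeta$ on $\widetilde V$. Again by (A),
the number
$$
\kappa=\lim_{q\to\zeta}\;\Phi_d(q)^{a_L(d)}\sum_{w'\in wW_C}
\frac1{\det_{\ft}(1-qw')}
$$
does not depend on $V$. It is non-zero: by Molien's formula for $W_L$,
the non-zero value of $\Phi_d^{a_L(d)}F_L$ at $\zeta$ is a multiple of
$\kappa$.

Next, $w^d\in W_C$ acts trivially on $\fa$. Also, $w$ fixes no non-zero
vector of $\fa$, because
$\ft^w\subseteq\ft\cap\fl^{V,h}\subseteq\ft_K$. As $w$ is defined over
$\mQ$, it follows that
$$
\det\nolimits_{\fa}(1-qw)=\Phi_d(q)^b\,g_V(q),
$$
where $g_V$ is a product of polynomials $\Phi_c$ with $1<c<d$. The degree
$\delta$ of $g_V$ does not depend on $V$. Grouping the terms of Molien's
formula for $W_K$ according to $V$, we obtain
$$
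\vert W_K\vert\;\lim_{q\to\zeta}\Phi_d(q)^aF_K(q)
=\kappa\sum_{V\in\cV}g_V(\zeta).
$$

Finally, put $\zeta^{1/2}=e^{\pi i/d}$. If $d>2$, then
$\zeta^{-1/2}(1+\zeta)=2\cos(\pi/d)>0$. If $\eta$ is a root of unity of
order $c$ with $2<c<d$, then
$$
\zeta^{-1}(\zeta-\eta)(\zeta-\bar\eta)
=2\cos(2\pi/d)-2\operatorname{Re}\eta>0.
$$
So all the numbers $\zeta^{-\delta/2}g_V(\zeta)$ are real and positive,
and their sum is non-zero.
\end{proof}

\begin{lemma}\label{minimal}
Let $X$ be any complete $G$-variety, and let $a$ be the maximum of
$a_{G_x}(d)$ for $x\in X$. Among the points where this maximum is
attained, choose $x$ with an orbit of smallest dimension. Then $F_{G_x}$
is sharp.
\end{lemma}

\begin{proof}
Put $K=G_x$, and let $(V,h)$ be a $\zeta$-pair of $K$. The smallest torus
whose Lie algebra contains $V$ is normalized by $h$. Together with $h$,
it generates a closed subgroup $\Sigma\subseteq K$ which is linearly
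reductive. Let $Z=Z_G(\Sigma)^0$.

Every point $x'$ in the closure of $Zx$ is fixed by $\Sigma$, so that
$a_{G_{x'}}(d)\geq a$ by Lemma \ref{eigen}. By the choice of $x$, it
follows that $x'\in Gx$. On the other hand, the tangent space to
$(Gx)^\Sigma$ at any point is the image of $\fg^\Sigma$. So all
$Z$-orbits in $(Gx)^\Sigma$ are open, and hence closed. We conclude that
$Zx$ is closed in $X$, and therefore complete.

By the theorem of Borel and Tits \cite{BT}, applied in $G/R_u(G)$, there
is a parabolic subgroup $P$ of $G$ with $K\subseteq P$ and
$R_u(K)\subseteq R_u(P)$. Let $L=P/R_u(P)$, and let $\bar K$ be the image
of $K$ in $L$. Then $\bar K\cong K/R_u(K)$ is reductive, and
$W_{\bar K}$ is identified with $W_K$. Every $\zeta$-pair of $\bar K$
lifts to a $\zeta$-pair $(V,h)$ in a Levi subgroup of $K$.

For such a pair, let $Z'=Z_P(\Sigma)^0$. By the same tangent space
argument, $Z'x$ is closed in $(Px)^\Sigma$, and hence in $Gx$. It is
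contained in $Zx$, so it is complete. Its image in the affine variety
$L/\bar K$ is therefore a point. Since $\fp^\Sigma$ maps onto
$\fl^\Sigma=\fl^{V,h}$, this subspace lies in the Lie algebra of
$\bar K$. Now Lemma \ref{sharp} applies to $\bar K\subseteq L$.
\end{proof}

We now prove (b). For an orbit $O=G/K$, write $P_O(t)=p_O(t^2)$. By
(\ref{hilb}) we have $F_K(q)=F_G(q)\,q^{\dim O}p_O(q^{-1})$. So, for the
orbit given by Lemma \ref{minimal}, the multiplicity of $\Phi_d$ in $p_O$
equals $a_G(d)-a$, which is at most $a_G(d)-a_H(d)$. On the other hand, a
closed orbit is a flag variety, and its polynomial $p_O$ divides $\Pi_G$.
Hence the greatest common divisor of the $p_O$ has no irreducible factors
other than the $\Phi_d$ with $d\geq2$. Together with (a), this proves the
first assertion.

If $O$ is an orbit in the boundary of $X$, then $X-\overline O$ and
$X-(\overline O-O)$ are neat embeddings, and their virtual Poincar\'e
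polynomials differ by $P_O$. Since $G/H$ is also a neat embedding, the
second assertion follows.

\medskip

\noindent
{\sl Example.} We prove (c). Let $n_1,\ldots,n_k$ be positive integers,
with $k\geq2$, and let $G=\prod_i{\rm SO}(2n_i+1)$. The quadric
$x_0^2=x_1^2+\cdots+x_{2n_i+1}^2$ is an embedding of
${\rm SO}(2n_i+1)/{\rm SO}(2n_i)$, with smooth boundary $x_0=0$. On the
product of these $k$ quadrics, let $\sigma$ be the involution that
changes the sign of $x_0$ in every factor. Its fixed locus is the product
of the boundaries, of codimension $k$. Blow up this locus, and let $X$ be
the quotient by $\sigma$. (For $k=2$ and $n_1=n_2=1$, this is the variety
constructed at the end of \cite{BP1}.)

On the blow-up, and on the strict transform of each boundary divisor,
$\sigma$ acts as a reflection in the exceptional divisor. So $X$ is a
projective neat embedding of a spherical space $G/H$, where $H$ contains
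$H^0=\prod_i{\rm SO}(2n_i)$ with index $2$. The cohomology of $X$ is
even; write $P_X(t)=p(t^2)$. Computing the Euler characteristic, we find
$$
p(1)=2^{k-1}\Big(\prod_i(n_i+1)+(2k-1)\prod_in_i\Big).
$$

The $i$-th factor contributes generators of degrees
$2,4,\ldots,2n_i-2$ and $n_i$ to the polynomial ring $R(H^0)$. The
non-trivial element $\gamma$ of $H/H^0$ changes the sign of the last
generator of each factor, and fixes the others. Now $a_H(d)$ is the
larger of the dimensions of the fixed loci of $\zeta$ and of
$\gamma\zeta$ in $\Spec R(H^0)$. This gives
$$
a_G(d)-a_H(d)=\min\big(\#\{i~\vert~\zeta^{n_i}=1\},\;
\#\{i~\vert~\zeta^{n_i}=-1\}\big).
$$

Take $k=27$. Let $p_1,\ldots,p_{26}$ be the first $26$ primes congruent
to $7$ modulo $10$; they are all less than $1000$. Let $n$ be their
product, and put $n_i=2n/p_i$ for $i\leq26$, and $n_{27}=n$. The above
minimum is $1$ if $d=2c$ for a divisor $c\neq n$ of $n$, and it is $0$
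otherwise. Thus
$$
Q^\flat_{G/H}(q)=(1+q^n)/\Phi_{2n}(q).
$$

Suppose that $p/Q^\flat_{G/H}$ has non-negative coefficients. Then so
does $\Phi_{2n}\,p$, whose value at $1$ is $p(1)$. We evaluate at
$\omega=e^{2\pi i/5}$, following an idea of Vaughan \cite{V}, and obtain
$\vert\Phi_{2n}(\omega)\,p(\omega)\vert\leq p(1)$.

Every $n_i$ is congruent to $2^{26}\equiv-1$ modulo $5$, and $2k-1=53$.
So $p(1)$ is prime to $5$, and hence $p(\omega)\neq0$. The norm
$\vert p(\omega)\vert^2\vert p(\omega^2)\vert^2$ is then at least $1$,
while $\vert p(\omega^2)\vert\leq p(1)$. It follows that
$$
\vert\Phi_{2n}(\omega)\vert\leq p(1)^2
\leq\big(2^{26}\cdot54\cdot10^{78\cdot27}\big)^2<10^{5000}.
$$
On the other hand,
$\Phi_{2n}(\omega)=\prod_{c\vert n}(1+\omega^c)^{\mu(n/c)}$. If $c$ has
$j$ prime factors, then $c\equiv2^j$ modulo $5$ and $\mu(n/c)=(-1)^j$.
So each of the $2^{26}$ factors has absolute value $(1+\sqrt5)/2$, and
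$\vert\Phi_{2n}(\omega)\vert>10^{10^7}$. This contradiction completes the
proof of Theorem \ref{3}.
\qed

\end{document}
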